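# Entropy sampling without equilibrium: the entropy per spin of every short-range lattice model in $O(N^3)$ steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that Thill's free energy Monte Carlo algorithm, known today as the Wang–Landau algorithm with prescribed increments, determines the entropy per spin to any fixed accuracy in $O(N^3)$ single-spin steps. This holds for every lattice system of $N$ spins with bounded finite-range interactions and for every starting configuration. Nothing is assumed about mixing, so spin glasses and first-order transitions are included. The same run gives the free energy, canonical averages of self-averaging observables, and a configuration of nearly minimal energy per spin.

PACS numbers: 05.10.Ln, 05.50.+q, 75.10.Nr, 02.70.Tt, 02.60.Pn

## I. Introduction

Monte Carlo (MC) simulation is most needed for systems, such as spin glasses, in which it equilibrates worst. A canonical simulation [1] of such a system can stay in one free energy valley for the whole of the available time.

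Multicanonical or entropy sampling [2] replaces the Boltzmann weight of a configuration $x$ by

$$P(x)\propto 1/g(m(x)), \tag{1}$$

where $m(x)$ is the energy level of $x$ and $g(m)$ is the number of configurations in level $m$. All levels then carry equal probability. The difficulty is that the entropy $\ln g(m)$ is unknown.

Thill [3] proposed to learn it during the run, by adding a small amount $\epsilon_t$ to the estimated entropy of the level occupied at time $t$. That paper announces convergence as $t\to\infty$, defers the proof, and reports numerical tests, mainly on the infinite-range ferromagnet. The same update underlies the Wang–Landau algorithm [4] and metadynamics [5].

Convergence for a fixed system has since been proved for several versions [6–8]. In particular, Fort *et al.* [8] obtain almost sure convergence and a central limit theorem for a linearised update, under the Robbins–Monro conditions

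$$\sum_t\epsilon_t=\infty,\qquad \sum_t\epsilon_t^2<\infty. \tag{2}$$

They assume a proposal that connects any two configurations in one step. There are also results on the flat-histogram criterion [9], on rates in $t$ [10], on constant increments when the level itself evolves as a Markov process [11], and on exit times in a toy model [12]. None of these gives a running time polynomial in the number $N$ of spins.

The numerical evidence on this last question is discouraging. Even with the exact weights (1), tunneling times grow exponentially for spin glasses [13,14] and at first-order transitions [15]. A general polynomial bound therefore cannot be expected from an argument that waits for the walker to equilibrate.

In this paper I show that the algorithm finds the thermodynamic entropy whether or not the walker equilibrates. A finite-time form of (2) is sufficient for every short-range lattice model. To my knowledge, this is the first polynomial bound for the algorithm that covers this whole class.

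Let the $N$ sites form a finite subset of $\mathbb Z^d$, $d\ge2$, or a periodic cube. Each spin takes $q\ge 2$ values, and

$$H(x)=\sum_iH_i(x),\qquad |H_i|\le J, \tag{3}$$

where $H_i$ depends only on the spins within distance $R$ of site $i$ in the maximum norm. Here $J$ and $R$ are positive integers, and the $H_i$ are otherwise arbitrary.

The level of $x$ is $m(x)=\lfloor H(x)\rfloor$. It belongs to $\mathcal M=\{-JN,\dots,JN\}$, a set of $L=2JN+1$ levels, some of which may be empty. Let $E_{\min}$ and $E_{\max}$ be the extreme nonempty levels, and put

$$F(\beta)=\ln\sum_m g(m)e^{-\beta m},\qquad \mu_\beta(x)=e^{-\beta m(x)-F(\beta)}. \tag{4}$$

Using $H(x)$ in place of $m(x)$ would change $F$ by at most $|\beta|$. I write $y\sim x$ if $y$ differs from $x$ in exactly one spin, so that each configuration has $D=(q-1)N$ neighbours.

The algorithm keeps a configuration $x_t$ and an estimate $S_t(m)$, $m\in\mathcal M$. One time step consists of the following.

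1. Choose a neighbour $y\sim x_t$ uniformly at random.
2. Evaluate the acceptance probability
$$\alpha\big(S_t(m(y))-S_t(m(x_t))\big),\qquad \alpha(z)=\tfrac12\big(1-\tanh\tfrac z2\big). \tag{5}$$
3. With this probability put $x_{t+1}=y$. Otherwise put $x_{t+1}=x_t$.
4. Raise the estimate:
$$S_{t+1}(m)=S_t(m)+\epsilon_t\,\delta_{m,m(x_t)}. \tag{6}$$

This is the algorithm of [3], with the sign in (5) fixed by the detailed balance condition stated there. Everything below also holds with the Metropolis rule $\alpha(z)=\min(1,e^{-z})$, and with $S_{t+1}$ in place of $S_t$ in (5), as in [4]. For integer energies, the finite-temperature variant of [3] amounts to starting from $S_0(m)=\beta m$.

After $T$ steps the run provides a normalised density of states. It also provides weights $\epsilon_tw_t$ with which the samples $x_t$ enter a canonical average:

$$\hat g(m)=\frac{q^N e^{S_T(m)}}{\sum_{m'}e^{S_T(m')}},\qquad 
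w_t=\frac{e^{S_t(m(x_t))-\beta m(x_t)}}{\sum_m e^{S_t(m)-\beta m}}. \tag{7}$$

**Theorem.** *There is a constant $C_0$, depending only on $d,q,R,J$, with the following property. Let $0<\eta\le1$ and $A=\exp(C_0\eta^{3-4d})$. Start from any $x_0$ and any $S_0$ with $|S_0(m)|\le N/\eta$. Suppose that the prescribed increments $1\ge\epsilon_0\ge\epsilon_1\ge\dots\ge0$ and the integer $r$ satisfy*

$$\sum_{t<T}\epsilon_t\ge \frac{C_0N^2}{\eta},\qquad \sum_{t<T}\epsilon_t^2\le\frac NA,\qquad A\ln T\le r\le \frac NA. \tag{8}$$

*Then the following statements hold with probability at least $1-e^{-N}$.*

*(i) For every integer $E\in[E_{\min}+\eta N,\,E_{\max}-\eta N]$, the shell $|m-E|\le r$ has been visited, and*

$$\Big|\ln\sum_{|m-E|\le r}\hat g(m)-\ln\sum_{|m-E|\le r}g(m)\Big|\le\eta N. \tag{9}$$

*(ii) For all $|\beta|\le1/\eta$, one has $\big|\ln\sum_m\hat g(m)e^{-\beta m}-F(\beta)\big|\le\eta N$.*

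*(iii) Let $|\beta|\le1/\eta$ and a set $\mathcal G$ of configurations with $\mu_\beta(\mathcal G)\ge1-e^{-\eta N}$ be fixed in advance. The samples at Hamming distance more than $\eta N$ from $\mathcal G$ carry at most a fraction $\eta$ of the total weight $\sum_{t<T}\epsilon_tw_t$.*

For fixed $\eta$ and large $N$, the constant increment $\epsilon=\eta/(2C_0AN)$ satisfies (8) with $T=O(N^3)$ and $r=O(\ln N)$. Thus $O(N^2)$ sweeps suffice, and the entropy is resolved in shells of $O(\ln N)$ levels. No tuning to the model is needed either. The choice $\epsilon=N^{-7/4}$, $T=N^4$, $r=\lceil\sqrt N\rceil$ satisfies (8) with $A=N^{1/4}$ for large $N$, and gives an error per spin of $O\big((\ln N)^{-1/(4d-3)}\big)$.

Statement (iii) concerns quantities such as spatially averaged correlation functions. Suppose that an observable $O$ changes by at most $1/N$ when one spin changes, and that $\mu_\beta(|O-o|>\eta')\le e^{-\eta N}$. Then its weighted average over the run lies within $\eta'+2\eta$ of $o$.

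The idea of the proof is as follows. Where the estimate stands too high, it can be touched from above by a line whose slope is the wrong inverse temperature for that energy. A walker at such a place dissipates free energy at a rate independent of $N$, because small blocks of spins relax even when the whole system does not. The updates supply only $\epsilon_t$ of free energy per step. The walker is therefore rarely at such places, and they stop growing while the rest of the estimate catches up.

Several ingredients are borrowed. Arguing from dissipation in place of mixing goes back to Holley [16], and has recently been developed for fixed, slowly mixing chains in [17]. Lemma 1 combines the canonical-path bound for a box [18] with standard logarithmic Sobolev inequalities [19]. Lemma 2 uses an exponential cutoff in the manner of Agmon [20]. Lemma 3 adapts the exponential moment method of hydrodynamic limits [21] to weights that depend on the past, treating each increment as work done on the system, in the spirit of [22].

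Throughout, $C$ denotes constants that depend only on $d,q,R,J$. The constant $C_0$ is chosen last. Put

$$B=\frac{2\ln q}{\eta},\qquad \delta=\frac{\eta}{80J},\qquad \kappa=\frac{\delta^2}{B},\qquad K=2J(2R+1)^d,\qquad \Gamma_n=\sum_{t<n}\epsilon_t. \tag{10}$$

Then $B\ge1/\eta$, and changing one spin changes $H$ and $m$ by at most $K$. For a positive weight $W$ on configurations, define

$$\mathcal D_W(f)=\frac1{2D}\sum_x\sum_{y\sim x}\min\{W(x),W(y)\}\,\big(f(x)-f(y)\big)^2. \tag{11}$$

The first lemma says that no exponentially improbable set can trap a canonical simulation. It is the only step that uses the geometry of the lattice.

**Lemma 1.** *There is a number $a=\exp(C\eta^{3-4d})$ such that, if $N\ge a$, $|\beta|\le2B$ and $\mu_\beta(\operatorname{supp}f)\le e^{-\kappa N}$, then*

$$\sum_x\mu_\beta(x)f(x)^2\le a\,\mathcal D_{\mu_\beta}(f). \tag{12}$$

*Proof.* Replace $\mu_\beta$ by $\mu\propto e^{-\beta H}$. This changes probabilities, and the ratio of the two sides of (12), by a factor of at most $e^{2B}$.

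Let $\ell=\lceil CB/\kappa\rceil$. Call a site a corridor site if one of its coordinates lies in a fixed set of $2R$ consecutive residues modulo $\ell$. The residues can be chosen so that there are $N_c\le4RdN/\ell$ corridor sites. For a subset of $\mathbb Z^d$ this follows by averaging. For a periodic cube with coordinates starting at $0$, take the residues $0,\dots,2R-1$.

The other sites fall into blocks, each contained in a cube of side $\ell$, and no $H_i$ involves two blocks. Given the corridor configuration $\omega$, the conditional measure $\mu^\omega$ is therefore a product over blocks. Since $\mu(\omega)\ge(qe^{2BK})^{-N_c}$, a large enough constant in $\ell$ gives

$$\mu^\omega(\operatorname{supp}f)\le e^{-\kappa N+2B}(qe^{2BK})^{N_c}\le e^{-\kappa N/2}\qquad\text{for every }\omega .$$

Let $\nu$ be the factor of $\mu^\omega$ on a block of $v\le\ell^d$ sites. Join two block configurations $z',z''$ by changing spins in lexicographic order. Suppose this path leaves $z$ by changing site $j$. Let $\bar z$ agree with $z'$ before $j$, and with $z''$ from $j$ on. Then $z$, $\bar z$ and $j$ determine the pair $z',z''$.

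At most $C\ell^{d-1}$ terms $H_i$ involve block sites both before $j$ and from $j$ on. Hence $\nu(z')\nu(z'')\le e^{CB\ell^{d-1}}\nu(z)\nu(\bar z)$. Applying the Cauchy–Schwarz inequality along each path and summing over $\bar z$ gives

$$\operatorname{Var}_\nu f\le v\,e^{CB\ell^{d-1}}\sum_z\sum_{y\sim z}\nu(z)\big(f(z)-f(y)\big)^2 .$$

Write $\operatorname{Ent}_\nu(f^2)=\nu\big(f^2\ln[f^2/\nu(f^2)]\big)$. I use two standard facts [19]. First, $\operatorname{Ent}_\nu(f^2)\le(2+\ln(1/\min\nu))\operatorname{Var}_\nu f$. Second, logarithmic Sobolev inequalities for the factors of a product measure imply one for the product, with the same constant and with the Dirichlet forms added.

Here $\ln(1/\min\nu)\le CBv$, and $\nu(z)\le e^{2BK}\nu(y)$ for $y\sim z$. Consequently

$$\operatorname{Ent}_{\mu^\omega}(f^2)\le a_0\sum_x\sum_{y\sim x}\min\{\mu^\omega(x),\mu^\omega(y)\}\big(f(x)-f(y)\big)^2,\qquad a_0=e^{CB\ell^{d-1}} .$$

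By Jensen's inequality, the left side is at least $\mu^\omega(f^2)\ln[1/\mu^\omega(\operatorname{supp}f)]\ge\frac12\kappa N\mu^\omega(f^2)$. Averaging over $\omega$ gives $\frac12\kappa N\mu(f^2)\le2Da_0\,\mathcal D_\mu(f)$. The lemma follows, since $B\ell^{d-1}\le C\eta^{3-4d}$. ∎

Put $k=\lceil4\sqrt a\ln T\rceil$. The conditions (8) force $N\ge A^2$. For large $C_0$ they therefore imply

$$N\ge a,\qquad Kk\le r\le\frac{\kappa N}{8B},\qquad \ln L+\ln(1+a)\le\frac{\kappa N}2 . \tag{13}$$

For a set $Q$ of configurations, let $Q^k$ consist of the configurations within Hamming distance $k$ of $Q$. Call a triple $(\beta,I,Q)$, with $I\subset\mathcal M$, *admissible* if

$$|\beta|\le2B,\qquad \mu_\beta(Q^k)\le e^{-\kappa N},\qquad m(x)\in I\ \text{ for all }x\in Q^k .$$

For such a triple and any $S\in\mathbb R^{\mathcal M}$, define

$$V(x,S)=\mathbf 1_Q(x)\,\frac{e^{S(m(x))-\beta m(x)}}{\sum_{m\in I}e^{S(m)-\beta m}}\in[0,1]. \tag{14}$$

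Let $P_S$ be the transition matrix of steps 1–3 with the estimate frozen at $S$. It is reversible for the weight $\pi_S(x)=e^{-S(m(x))}$. The next lemma holds for every $S$, however rough.

**Lemma 2.** *Fix an admissible triple and put $\theta=1/(256a)$. For every $S$ and every $f\ge0$, in the norm of $\ell^2(\pi_S)$,*

$$\big\|e^{\theta V(\cdot,S)}P_Sf\big\|\le(1+1/T)\,\|f\| .$$

*Proof.* Assume $Q$ is nonempty, and drop the index $S$. The weight

$$W(x)=e^{-\beta m(x)}\Big/\sum_{m\in I}e^{S(m)-\beta m}$$

is proportional to $\mu_\beta$. It satisfies $W\le\pi$ on $Q^k$ and $W=V\pi$ on $Q$.

Put $\lambda=1/(4\sqrt a)$ and $\zeta=e^{-\lambda k}\le1/T$, and define

$$\chi(x)=\max\{e^{-\lambda\operatorname{dist}(x,Q)}-\zeta,\,0\}.$$

The support of $\chi$ and all its neighbours lie in $Q^k$. For $y\sim x$, one has $|\chi(x)-\chi(y)|\le2\lambda(\chi(x)+\zeta)$. For any function $h$, write

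$$\chi(x)h(x)-\chi(y)h(y)=\chi(y)\,[h(x)-h(y)]+h(x)\,[\chi(x)-\chi(y)] .$$

Lemma 1, applied to $\chi h$, then gives

$$\sum W\chi^2h^2\le2a\,\mathcal D_\pi(h)+8a\lambda^2\Big(\sum W\chi^2h^2+\zeta^2\|h\|^2\Big).$$

Since $8a\lambda^2=\frac12$ and $\chi\ge\frac12$ on $Q$, it follows that

$$\langle h,Vh\rangle\le16a\,\mathcal D_\pi(h)+4\zeta^2\|h\|^2 . \tag{15}$$

For both acceptance rules, $\pi(x)P(x,y)\ge\min\{\pi(x),\pi(y)\}/(2D)$ when $y\sim x$. Thus $\mathcal D_\pi(h)\le2\langle h,(1-P)h\rangle$.

Now take $h=f+Pf$. The spectrum of $P$ lies in $[-1,1]$, so $(1-P)(1+P)^2\le2(1-P^2)$. Therefore $\mathcal D_\pi(h)\le4(\|f\|^2-\|Pf\|^2)$. Also $0\le Pf\le h$ and $\|h\|\le2\|f\|$, so (15) yields

$$\langle Pf,VPf\rangle\le64a\big(\|f\|^2-\|Pf\|^2\big)+16\zeta^2\|f\|^2 .$$

Finally, $e^{2\theta V}\le1+V/(64a)$, which gives $\|e^{\theta V}Pf\|^2\le(1+\zeta^2)\|f\|^2$. ∎

I now let the estimate evolve. The update (6) is a translation of $S$, so it preserves Lebesgue measure. This allows Lemma 2 to be iterated on the joint space of configurations and estimates.

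**Lemma 3.** *For each admissible triple, with probability at least $1-e^{-2N}$,*

$$\sum_{t<T}\epsilon_tV(x_t,S_t)\le\kappa N .$$

*Proof.* Fix $n$ with $L\le n\le T$, and put $\rho=L/n$. Let $\xi$ be uniform on $[0,\rho]^{\mathcal M}$ and independent of the run, and put $S'_t=S_t+\xi$. This smoothing is only a device of the proof. Since $\rho\le1$, one has $V(x,S_t)\le3V(x,S'_t)$.

Define densities $p_t$ by

$$p_t(x,\sigma)\,d\sigma=\mathbb E\Big[\exp\Big(\theta\sum_{\tau=1}^tV(x_\tau,S'_\tau)\Big);\ x_t=x,\ S'_t\in d\sigma\Big],$$

and measure them in the norm

$$\|p\|_*^2=\sum_x\int p(x,\sigma)^2\,e^{\sigma(m(x))}\,d\sigma .$$

Initially, $\|p_0\|_*^2\le\rho^{-L}e^{BN+1}$.

Let $S^\circ$ be the estimate used for the move at time $t$, which is $S_t$ or $S_{t+1}$. Put $\sigma=S'_{t+1}$ and $\gamma=\rho+\epsilon_t$. All entries of $\sigma-S^\circ$ lie in $[0,\gamma]$. Both $\alpha$ and $\ln\alpha$ are 1-Lipschitz, so

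$$P_{S^\circ}(x,y)\le e^{\gamma}\big(P_\sigma(x,y)+\gamma\,\delta_{x,y}\big).$$

Let $e_m$ be the unit vector of level $m$, and put $\tilde p(x,\sigma)=p_t(x,\sigma-\epsilon_te_{m(x)})$. A change of variables gives $\|\tilde p\|_*=e^{\epsilon_t/2}\|p_t\|_*$. With $f_\sigma=\tilde p(\cdot,\sigma)/\pi_\sigma$, reversibility gives

$$p_{t+1}(y,\sigma)\le e^{\gamma}\,\pi_\sigma(y)\,e^{\theta V(y,\sigma)}\big(P_\sigma f_\sigma(y)+\gamma f_\sigma(y)\big).$$

Apply Lemma 2 for each $\sigma$, use $e^{\theta V}\le2$ in the second term, and integrate over $\sigma$. The result is

$$\|p_{t+1}\|_*\le\exp\big(3\gamma+\tfrac12\epsilon_t+1/T\big)\,\|p_t\|_* .$$

The vector $S'_n-S_0$ has nonnegative entries with sum at most $\Gamma_n+L$. It thus lies in a simplex of volume $(\Gamma_n+L)^L/L!\le e^{\Gamma_n+L}$. Moreover, $e^{-\sigma(m)}\le e^{BN}$ on the support of $p_n$. By the Cauchy–Schwarz inequality, the total mass of $p_n$ is at most $\|p_n\|_*\,(q^Ne^{BN+\Gamma_n+L})^{1/2}$. Collecting the factors and using $n\rho=L$,

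$$\mathbb E\exp\Big(\frac\theta3\sum_{t=1}^nV(x_t,S_t)\Big)\le\exp\big(4\Gamma_n+CBL\ln(1+n/L)\big). \tag{16}$$

Apply Markov's inequality with failure probability $e^{-2N}/n^2$, and sum over $n$. Both $2N+2\ln n$ and $L\ln(1+n/L)$ are at most $C\sum_{t<n}L/(L+t)$. Hence, with probability at least $1-e^{-2N}$,

$$\sum_{t<n}V(x_t,S_t)\le CaB\sum_{t<n}\Big(\epsilon_t+\frac L{L+t}\Big)\qquad\text{for all }n\le T. \tag{17}$$

For $n<L$ this is automatic, because $V\le1$.

The increments are nonincreasing, so summation by parts allows a factor $\epsilon_t$ to be inserted in both sums of (17). Using $\sum_{t\ge0}L^2/(L+t)^2\le2L$ and (8),

$$\sum_{t<T}\epsilon_tV(x_t,S_t)\le CaB\Big[\sum_{t<T}\epsilon_t^2+\Big(2L\sum_{t<T}\epsilon_t^2\Big)^{1/2}\Big]\le\frac{CaBN}{\sqrt A}.$$

This is at most $\kappa N$ for large $C_0$. ∎

It remains to choose the triples. Let $U(\beta)=-F'(\beta)$ be the canonical mean level, which is nonincreasing in $\beta$. For real $E$, put

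$$s(E)=\min_{|\beta|\le B}\,[F(\beta)+\beta E],$$

and let $b(E)$ be a minimiser. The function $b$ is nonincreasing, and $s(E')\le s(E)+b(E)(E'-E)$. The first-order condition at the minimiser gives $U(b(E))\ge E$ when $E\le U(-B)$, and $U(b(E))\le E$ when $E\ge U(B)$.

Let $u=\lceil\delta N/B\rceil$, so that $r\le u\le2\delta N/B$. Define two kinds of *cuts* at levels $E\in\mathcal M$.

- If $E\le U(-B)-2u$, the lower cut at $E$ has $\beta=b(E+2u)-\delta$, $I=\{m\le E+r\}$ and $Q=\{x:m(x)<E-r\}$.
- If $E\ge U(B)+2u$, the upper cut at $E$ has $\beta=b(E-2u)+\delta$, $I=\{m\ge E-r\}$ and $Q=\{x:m(x)>E+r\}$.

There are at most $2L$ cuts, and all are admissible. Indeed, the levels of $Q^k$ lie in $I$ by (13). For a lower cut, $U(\beta+\delta)\ge E+2u$, and therefore

$$\mu_\beta(m\le E+r)\le e^{\delta(E+r)+F(\beta+\delta)-F(\beta)}\le e^{\delta(E+r-U(\beta+\delta))}\le e^{-\delta u}\le e^{-\kappa N}.$$

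Upper cuts are symmetric.

For a cut and a function $G\ge0$ on $\mathcal M$, write

$$Z(G)=\sum_{m\in I}G(m)e^{-\beta m},\qquad Y(G)=\sum_{|m-E|\le r}G(m)e^{-\beta m}.$$

The last lemma is deterministic. It says that $G$ is determined, to the accuracy required, if each sum $Z$ is dominated by the shell at its end.

**Lemma 4.** *Suppose that $\sum_mG(m)=q^N$ and that, for every cut,*

$$Z(G)\le e^{2\kappa N}\big(Y(G)+e^{-6BJN}\big). \tag{18}$$

*Put $\Phi(E)=\ln\sum_{|m-E|\le r}G(m)$. Then $|\Phi(E)-s(E)|\le\eta N/2$ for all integers $E\in[U(B)+2u,\,U(-B)-2u]$. Also, $|\ln\sum_mG(m)e^{-\beta m}-F(\beta)|\le\eta N/2$ for all $|\beta|\le B$.*

*Proof.* Let $c$ be the maximum of $\Phi-s$ on $\mathcal M$, attained at $E_0$. Then $G(m)\le e^{c+F(\beta)+\beta m}$ for $|\beta|\le B$. Since $\ln L\le\delta N$,

$$\ln\sum_mG(m)e^{-\beta m}\le c+F(\beta)+\delta N. \tag{19}$$

Taking $\beta=0$ shows that $c\ge-\delta N$.

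Call an integer $E$ reachable if $E=E_0$, or $E_0<E\le U(-B)-2u$, or $U(B)+2u\le E<E_0$. I claim that every reachable $E$ satisfies

$$\Phi(E)\ge c+s(E)-23J\delta N. \tag{20}$$

By symmetry, suppose $E>E_0$. Go from $E_0$ to $E$ through points $E_1,E_2,\dots$ in steps of length $u$, the last step possibly shorter. There are at most $3JB/\delta$ steps.

Assume (20) at $E_j$, and consider the lower cut at $E_{j+1}$. Its set $I$ contains the shell of $E_j$. Since $s\ge-2BJN$ on $\mathcal M$,

$$Z(G)\ge e^{\Phi(E_j)-\beta E_j-2Br}\ge e^{-5BJN}.$$

Thus (18) implies $Z(G)\le2e^{2\kappa N}Y(G)$. Also $Y(G)\le e^{\Phi(E_{j+1})-\beta E_{j+1}+2Br}$. With (13), these bounds give

$$\Phi(E_{j+1})-\Phi(E_j)\ge\big[b(E_{j+1}+2u)-\delta\big](E_{j+1}-E_j)-3\kappa N .$$

In this step, $\Phi-s$ therefore decreases by at most

$$u\,[b(E_j)-b(E_j+3u)]+\delta\,(E_{j+1}-E_j)+3\kappa N .$$

The intervals $[E_j,E_j+3u)$ cover each point at most three times, and $b$ varies by at most $2B$. The decreases up to any stage thus add up to at most $6Bu+2J\delta N+9J\delta N\le23J\delta N$. This proves (20) by induction.

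Now fix $|\beta|\le B$. Some reachable $E$ lies within $3u$ of $U(\beta)$. If $E_0$ does not, take $\lfloor U(\beta)\rfloor-2u$ or $\lceil U(\beta)\rceil+2u$, according to the side on which $E_0$ lies. The function $s(E)-\beta E$ is $2B$-Lipschitz and equals $F(\beta)$ at $U(\beta)$. Hence (20) gives

$$\ln\sum_mG(m)e^{-\beta m}\ge\Phi(E)-\beta E-Br\ge c+F(\beta)-36J\delta N. \tag{21}$$

Taking $\beta=0$ shows that $c\le36J\delta N$.

Every integer in $[U(B)+2u,\,U(-B)-2u]$ is reachable, and $40J\delta=\eta/2$. Both assertions now follow from (19)–(21), the inequality $\Phi\le c+s$, and the two bounds on $c$. ∎

*Proof of the Theorem.* In addition to the cuts, consider the triple $(\beta,\mathcal M,Q)$, where $\beta$ is as in (iii) and $Q$ consists of the configurations at distance more than $\eta N$ from $\mathcal G$. It is admissible, because $k\le\eta N$ and so $Q^k$ does not meet $\mathcal G$. The conclusion of Lemma 3 holds for all these triples with probability at least $1-(2L+1)e^{-2N}\ge1-e^{-N}$. Assume that it does.

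The true density of states satisfies (18). To see this, apply Lemma 1 to the indicator of the set $Q$ of a cut. Every configuration outside $Q$ with a neighbour in $Q$ lies in the shell of $E$. Hence $Z(g)-Y(g)\le aY(g)$, and $1+a\le e^{2\kappa N}$ by (13).

The estimate satisfies (18) too. Fix a cut, and put $X_t=Z(e^{S_t})-Y(e^{S_t})$ and $Y_T=Y(e^{S_T})$. Since $S_t$ only increases,

$$X_{t+1}-X_t=(e^{\epsilon_t}-1)\,V(x_t,S_t)\,Z(e^{S_t})\le2\epsilon_tV(x_t,S_t)\,(X_t+Y_T).$$

By Lemma 3,

$$Z(e^{S_T})=X_T+Y_T\le e^{2\kappa N}(X_0+Y_T),\qquad X_0\le Le^{3BJN}.$$

Some level has been raised by at least $\Gamma_T/L\ge C_0N/(3J\eta)$. The normalising factor in $\hat g$ is therefore at most $\exp(N\ln q+BN-\Gamma_T/L)$. For large $C_0$ this is below $L^{-1}e^{-9BJN}$, which proves (18) for $\hat g$. It also shows that the unvisited levels have total $\hat g$-weight at most $e^{-6BJN}$.

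Lemma 4, applied to $\hat g$, gives (ii).

For (i), the entropy $F(B)+BU(B)$ of $\mu_B$ is at most $N\ln q$, while $F(B)\ge-BE_{\min}$. Thus $U(B)\le E_{\min}+\eta N/2$, and likewise $U(-B)\ge E_{\max}-\eta N/2$. Since $2u\le\eta N/2$, Lemma 4 covers every $E$ in (i). Applying it to both $g$ and $\hat g$ gives (9). In particular, the shell is nonempty and has $\hat g$-weight at least $e^{-\eta N}$, so it has been visited.

For (iii), Lemma 3 bounds the weight of the samples in $Q$ by $\kappa N$. At each step, $\ln\sum_me^{S_t(m)-\beta m}$ increases by at most $2\epsilon_tw_t$. Over the run it increases by at least $\Gamma_T/L-4BJN-\ln L\ge2N$. The total weight is therefore at least $N$, and the fraction in question is at most $\kappa\le\eta$. ∎

In conclusion, for every short-range lattice model and every fixed accuracy per spin, a single run of $O(N^2)$ sweeps (i) visits all energy shells away from the edges of the spectrum and finds their entropies, (ii) gives the free energy over the prescribed range of temperatures, and (iii) gives the canonical averages of exponentially concentrated observables. This is consistent with the long tunneling times of [13–15]. Those times concern exact ground states, or barriers of the order of a surface, and neither affects quantities per spin.

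The result has limits. An error $\eta N$ is much coarser than the level-by-level accuracy observed in [3] for the infinite-range ferromagnet. The constant $A$ is far too large to guide a practical choice of $\epsilon$. The $O(N^3)$ bound uses increments of order $1/N$, and I have not treated constant increments independent of $N$ or schedules driven by a flatness test. Special-purpose methods that cut the lattice into blocks reach the same accuracy in the free energy or the ground-state energy in linear time [23]. What is shown here is that the general-purpose algorithm, which knows nothing of the geometry, also has a polynomial guarantee.

A further use proposed in [3] is the search for energy minima. By (i), the run visits a level below $E_{\min}+3\eta N$. (If the interval in (i) contains no integer, every configuration has this property.) The algorithm is thus a polynomial-time approximation scheme for the ground-state energy per spin, in particular for the $\pm J$ spin glass in any dimension.

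Unless $\mathrm{NP}=\mathrm{RP}$, two natural extensions of this statement are impossible. First, the error per spin cannot be reduced to $N^{-\gamma}$, for any $\gamma>0$, in polynomial time. Finding a ground state of a three-dimensional Ising model with couplings $0,\pm1$ is NP-hard [24]. Take $N/v$ decoupled copies of an instance with $v$ spins, where $N^\gamma>v$. An excess energy of at most $N^{1-\gamma}$ then leaves at least one copy in its ground state. Second, the lattice cannot be replaced by an arbitrary graph of bounded degree, since the maximum cut of such graphs is NP-hard to approximate beyond a fixed accuracy [25]. The best possible dependence of $A$ on $\eta$ remains open.
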